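\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Quartic and quintic polynomials along Pell conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $f\in\Z[x]$ of degree $d=4$ or $5$ there are infinitely many positive integers $n$ for which the largest prime factor of $f(n)$ satisfies
\begin{align*}
P^+(f(n))\ll n^{d/2}(\log n)^{-1/4}.
\end{align*}
This lowers Schinzel's exponents (1967) from $2.236\ldots$ to $2$ and from $3.464\ldots$ to $5/2$. The proof factors $f$ along a conic that is built to contain an integer point. By the same method we show that a non-degenerate binary quadratic form $\phi$ represents infinitely many values of a quartic $f$ if and only if it represents one non-zero value $f(x_0)$, where for definite $\phi$ the integer $x_0$ must not lie between two real roots of $f$. The integer points of the surface $\phi(y,z)=f(x)$ are then Zariski dense.
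\end{abstract}

\keywords{Smooth numbers, polynomial values, Pell equation, Ch\^atelet surface, integer points}
\subjclass[2020]{11N32, 11N25, 11D09, 11D25, 14G05}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the factorisation of the values of a polynomial $f\in\Z[x]$ of degree $d$. Write $P^+(m)$ for the largest prime factor of $m$, and call $\sigma$ a \emph{smoothness exponent} for $f$ if, for each $\varepsilon>0$, there are infinitely many $n$ with $P^+(f(n))\le n^{\sigma+\varepsilon}$. Our main result is the following.

\begin{thm}\label{smooth}
Let $f\in\Z[x]$ have degree $d\in\{4,5\}$. There are infinitely many positive integers $n$ such that
\begin{align}\label{bound}
P^+(f(n))\ll_f n^{d/2}(\log n)^{-1/4}.
\end{align}
In particular $d/2$ is a smoothness exponent for $f$, and $P^+(f(n))<|f(n)|^{1/2}$ infinitely often.
\end{thm}

For instance, $f(x)=x^5+2x^4+x^3+2x^2-x-1$ is irreducible, but whenever $r^2-3s^2=1$ and $n=s(2r+s)$ we have
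\begin{align}\label{example}
f(n)=\bigl(s(n^2+n)+r\bigr)\bigl((2r+s)(n^2+n)-r-6s\bigr).
\end{align}
Both factors have order of magnitude $n^{5/2}$. The first cases are $f(5)=32\cdot142$ and $f(72)=21031\cdot94577$.

It is conjectured that $0$ is a smoothness exponent for every polynomial. The construction of Balog and Wooley \cite{BW} gives this for products of binomials, and Bober, Fretwell, Martin and Wooley \cite{BFMW} proved it for quadratics. For general $f$, Dartyge, Martin and Tenenbaum \cite{DMT} reach the exponent $d-1$ on a set of positive density. For $d\ge4$, Schinzel \cite[Theorem 15]{Sch} obtained the exponent
\begin{align*}
d\prod_{i\ge1}\Bigl(1-\frac1{u_i}\Bigr),\qquad u_1=d-1,\quad u_{i+1}=u_i^2-2,
\end{align*}
which is $2.236\ldots$ for $d=4$ and $3.464\ldots$ for $d=5$. Better exponents for special families appear in \cite{BFMW}, and Cung and Duong Hong \cite{CD} obtained $3/4$ for cubics and $1$ for reducible quartics. To our knowledge, Schinzel's exponents have remained the best for general quartics and quintics. Theorem \ref{smooth} improves both of them. It does not prove the conjecture in these degrees.

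The method also answers a second question: when does a binary quadratic form represent infinitely many values of a quartic? Let $\phi$ be an integral binary quadratic form of discriminant $\Delta\ne0$, and consider the affine Ch\^atelet surface
\begin{align}\label{surface}
\phi(y,z)=f(x).
\end{align}
Call an integer solution $(x_0,y_0,z_0)$ \emph{exterior} if $f(x_0)\ne0$ and, in the case $\Delta<0$, the integer $x_0$ does not lie between two real roots of $f$.

\begin{thm}\label{forms}
Let $f\in\Z[x]$ have degree four. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{surface} has an exterior solution.
\item The form $\phi$ represents $f(n)$ for infinitely many integers $n$.
\item The integer points are Zariski dense in the surface \eqref{surface}.
\end{enumerate}
\end{thm}

So a quartic without real roots that is once a sum of two squares is a sum of two squares infinitely often. There is no hypothesis on the leading coefficient of $f$ or on the class of $\phi$. The theorem does not decide whether a first solution exists.

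For quadratic $f$, equation \eqref{surface} was studied by Friedlander and Iwaniec \cite{FI}. For quartic $f$, its rational points are described by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}. The closest work on integer points is that of Grechuk and Agbanwa \cite{GA}. Their algorithm proves infinitude when it finds a suitable auxiliary conic with an integer point, and they note that it need not terminate. Our identity \eqref{tangent} is their tangent identity with one more parameter. We use this parameter, and a rational rather than integral point of tangency, to make the conic pass through the given solution.

The passage from one integer point of a conic to infinitely many is classical. Its use in proving Zariski density goes back to Beukers \cite{Beu} and to Hassett and Tschinkel \cite{HT}. For quintics we write a sextic as a square minus a quadratic, a device familiar from the work of Mestre \cite{Mes}. The point is to apply it to $(x-x_0)f(x)$, since the extra root $x_0$ then supplies the integer point. There is no room for an extra root in degree six, which leaves the following open.

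\begin{question}\label{sextic}
Is $3$ a smoothness exponent for every sextic $f\in\Z[x]$?
\end{question}

We now state the lemmas from which the theorems follow. A \emph{Pell triple} $(q,x_0,w_0)$ consists of a quadratic $q\in\Q[x]$, an integer $x_0$ and a non-zero rational $w_0$, such that $q(x_0)=w_0^2$ and the leading coefficient $\alpha$ of $q$ is positive and not a rational square. The conic $w^2=q(x)$ is then non-singular, because a double root of $q$ would make $\alpha$ a square. To such a triple we attach the conic
\begin{align*}
\cP:\ r^2-\alpha s^2=1
\end{align*}
and the following elements of $\Q[r,s]$:
\begin{align}\label{param}
L=q'(x_0)s-2w_0r,\qquad X=x_0+sL,\qquad W=w_0-sL\cdot 0+rL.
\end{align}
Thus $W=w_0+rL$, and $(X,W)=(x_0,-w_0)$ at $(r,s)=(1,0)$.

\begin{lem}\label{pell}
For every Pell triple we have $W^2=q(X)$ on $\cP$. For every positive integer $M$ there are $\eta>1$ and a sequence $(r_k,s_k)_{k\ge1}$ of integer points on $\cP$ such that:
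\begin{enumerate}
\item $(r_k,s_k)\equiv(1,0)\pmod M$ for all $k$;
\item $|r_k|\asymp|s_k|\asymp\eta^k$ and $|X(r_k,s_k)|\asymp\eta^{2k}$ for large $k$;
\item if $q'(x_0)>0$, then $X(r_k,s_k)>0$ for large $k$;
\item modulo any $m\ge1$, the sequence is purely periodic with period at most $m^2$.
\end{enumerate}
\end{lem}

We will combine this with an obvious remark. If $G\in\Q[r,s]$ and $MG\in\Z[r,s]$, then for integer pairs
\begin{align}\label{congruence}
(r,s)\equiv(r',s')\pmod{Mm}\quad\Longrightarrow\quad G(r,s)-G(r',s')\in m\Z.
\end{align}
In particular, if $G(1,0)$ is an integer, then so is every $G(r_k,s_k)$.

The next lemma lets us arrange that $\alpha$ is not a square. Here $v_p$ is the $p$-adic valuation.

\begin{lem}\label{odd}
Let $H\in\Q[t]$ have a complex root of odd multiplicity. For infinitely many primes $p$, the set of $t\in\Q$ with $v_p(H(t))$ odd is dense in $\R$ and contains arbitrarily large integers.
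\end{lem}

Say that $f\in\Z[x]$ of degree $d$ \emph{splits evenly} if there are a Pell triple with $q'(x_0)>0$ and polynomials $U,V\in\Q[r,s]$ of total degree at most $d$ such that
\begin{align*}
f(X)=UV\ \text{ on }\cP,\qquad U(1,0),\,V(1,0)\in\Z.
\end{align*}

\begin{lem}\label{transfer}
If $f$ has degree $d\ge1$ and splits evenly, then \eqref{bound} holds for infinitely many positive integers $n$.
\end{lem}

\begin{lem}\label{quintic}
Every $f\in\Z[x]$ of degree five splits evenly.
\end{lem}

\begin{lem}\label{quartic}
Every $f\in\Z[x]$ of degree four splits evenly.
\end{lem}

These three lemmas give Theorem \ref{smooth}. For Theorem \ref{forms} we need many conics through one point.

\begin{lem}\label{lift}
Let $f$ have degree four, and let $(x_0,y_0,z_0)$ be an exterior solution of \eqref{surface}. For infinitely many primes $p$ there are a Pell triple $(q,x_0,w_0)$ with $v_p(\alpha)$ odd and polynomials $y,z\in\Q[x,w]$ such that:
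\begin{enumerate}
\item $\phi(y(x,w),z(x,w))=f(x)$ on the conic $w^2=q(x)$;
\item $y(x_0,-w_0)=y_0$ and $z(x_0,-w_0)=z_0$;
\item $\max(\deg_w y,\deg_w z)=1$.
\end{enumerate}
\end{lem}

To deduce Theorem \ref{forms}, note that its implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Assume (1). For each prime $p$ given by Lemma \ref{lift}, let $\Gamma_p$ be the closure of the image of the conic $w^2=q(x)$ under $(x,w)\mapsto(x,y,z)$. It is a geometrically irreducible curve on \eqref{surface}. The polynomials $X$, $y(X,W)$ and $z(X,W)$ take the integer values $x_0,y_0,z_0$ at $(1,0)$. By Lemma \ref{pell} and \eqref{congruence}, the curve $\Gamma_p$ therefore contains infinitely many integer points.

By property (3) in Lemma \ref{lift}, the function field of $\Gamma_p$ is $\Q(x,\sqrt{q})$. Hence $\Gamma_p$ determines $q$ up to a square in $\Q(x)$, and so determines $\alpha$ up to a rational square. As $v_p(\alpha)$ is odd, any one curve arises from only finitely many $p$. The Zariski closure of the integer points thus contains infinitely many irreducible curves. The surface is irreducible since $\Delta\ne0$, and (3) follows.

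\section{Proof of Lemma \ref{pell}}
Taylor expansion at $x_0$ gives $q(X)=w_0^2+q'(x_0)sL+\alpha s^2L^2$. Hence on $\cP$ we have
\begin{align*}
W^2-q(X)=L\bigl(2w_0r-q'(x_0)s+(r^2-\alpha s^2)L\bigr)=0.
\end{align*}

Write $\alpha=a/b$ with positive integers $a,b$. The positive integer $D=abM^2$ is not a square, so $\Z[\sqrt D]$ has a unit $\eta_0>1$ of norm $1$. Put $\eta=\eta_0^2$ and
\begin{align*}
\eta^k=r_k+t_k\sqrt D,\qquad s_k=-\operatorname{sgn}(w_0)\,bMt_k.
\end{align*}
Then $r_k^2-\alpha s_k^2=r_k^2-Dt_k^2=1$. If $\eta_0^k=r'+t'\sqrt D$, then $r_k=1+2Dt'^2$, which gives (1).

Clearly $r_k\asymp|s_k|\asymp\eta^k$ and $r_k/|s_k|\to\sqrt\alpha$. Therefore
\begin{align*}
\frac{X(r_k,s_k)-x_0}{s_k^2}=q'(x_0)+2|w_0|\frac{r_k}{|s_k|}\longrightarrow q'(x_0)+2|w_0|\sqrt\alpha.
\end{align*}
The limit is irrational, hence non-zero, and it is positive if $q'(x_0)>0$. This gives (2) and (3). Finally, $\eta$ is a unit in the ring $\Z[\sqrt D]/(m)$, which has $m^2$ elements. This gives (4).

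\section{Proof of Lemma \ref{odd}}
Write $H=H_1^eH_2$, where $H_1\in\Z[t]$ is non-constant and irreducible, $e$ is odd, and $H_2\in\Q[t]$ is coprime to $H_1$. Choose $B_1,B_2\in\Q[t]$ with
\begin{align*}
B_1H_1+B_2H_1'H_2=1.
\end{align*}
The values of a non-constant integer polynomial have infinitely many prime divisors. So there are infinitely many primes $p$ that divide $H_1(t_0)$ for some $t_0\in\Z$ and divide no denominator of $B_1$, $B_2$ or $H_2$.

For such $p$ and $t_0$, both $H_1'(t_0)$ and $H_2(t_0)$ are $p$-adic units. After replacing $t_0$ by $t_0+p$ if necessary, we have $v_p(H_1(t_0))=1$. Then $v_p(H(t))=e$ for every $t\in\Q$ with $v_p(t-t_0)\ge2$. These $t$ are dense in $\R$ and include all integers congruent to $t_0$ modulo $p^2$.

\section{Proof of Lemma \ref{transfer}}
Apply Lemma \ref{pell} with $M$ a common denominator of the coefficients of $X$, $U$ and $V$. Let $n_k$, $U_k$ and $V_k$ be the values of these polynomials at $(r_k,s_k)$. They are integers by \eqref{congruence}, and $f(n_k)=U_kV_k$.

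For large $k$ we have $0<n_k\asymp\eta^{2k}$ and $U_k,V_k\ll\eta^{dk}$. Since $|f(n_k)|\asymp\eta^{2dk}$, it follows that
\begin{align}\label{balanced}
|U_k|\asymp|V_k|\asymp n_k^{d/2}.
\end{align}
This already gives the exponent $d/2$.

To gain the logarithm, take a large $j$ and put $m=|U_jV_j|$. Then $|U_j|\asymp|V_j|\asymp m^{1/2}$ and $j\ll\log m$. By Lemma \ref{pell}(4), some multiple $T$ of the period modulo $Mm$ satisfies
\begin{align*}
(Mm)^2\le T\le2(Mm)^2.
\end{align*}
Put $k=j+T$, so that $\log n_k\asymp k\asymp m^2$. By \eqref{congruence} we have $U_k\equiv U_j$ and $V_k\equiv V_j$ modulo $m$. Hence $U_j\mid U_k$ and $V_j\mid V_k$, and
\begin{align*}
|f(n_k)|=m\cdot|U_k/U_j|\cdot|V_k/V_j|
\end{align*}
is a factorisation into integers. The first factor is $\ll(\log n_k)^{1/2}$. By \eqref{balanced}, each of the other two is
\begin{align*}
\ll n_k^{d/2}m^{-1/2}\ll n_k^{d/2}(\log n_k)^{-1/4}.
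\end{align*}
The implied constants do not depend on $j$. Letting $j\to\infty$ proves the lemma.

\section{Proof of Lemma \ref{quintic}}\label{quinticsection}
Let $a$ be the leading coefficient of $f$. For an integer $x_0$, to be chosen, put
\begin{align*}
F(x)=a^{-1}(x-x_0)f(x)=x^6+F_5x^5+\dots+F_0.
\end{align*}
Each $F_i$ is a polynomial in $x_0$ of degree at most one, and $F_5=-x_0+O(1)$. Define $C(x)=x^3+c_2x^2+c_1x+c_0$ by
\begin{align*}
c_2=\frac{F_5}2,\qquad c_1=\frac{F_4-c_2^2}2,\qquad c_0=\frac{F_3}2-c_1c_2.
\end{align*}
Then $C^2$ and $F$ agree in degrees three and higher, so
\begin{align}\label{square}
F=C^2-q,
\end{align}
where
\begin{align*}
q(x)=(c_1^2+2c_0c_2-F_2)x^2+(2c_0c_1-F_1)x+c_0^2-F_0.
\end{align*}
Put $w_0=C(x_0)$. Since $F(x_0)=0$, we have $q(x_0)=w_0^2$.

All of these coefficients are polynomials in $x_0$ over $\Q$. As $x_0\to+\infty$,
\begin{align*}
c_2\sim-\frac{x_0}2,\qquad c_1\sim-\frac{x_0^2}8,\qquad c_0\sim-\frac{x_0^3}{16},
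\end{align*}
and consequently
\begin{align*}
\alpha\sim\frac5{64}x_0^4,\qquad q'(x_0)\sim\frac{11}{64}x_0^5,\qquad w_0\sim\frac5{16}x_0^3.
\end{align*}
These three quantities are therefore positive for large $x_0$.

If $\alpha$, as a polynomial in $x_0$, has a root of odd multiplicity, then Lemma \ref{odd} gives arbitrarily large integers $x_0$ for which $\alpha$ is not a square. Otherwise $\alpha$ is $5$ times the square of a polynomial over $\Q$, and every large $x_0$ has this property. In either case we may fix $x_0$ so that $(q,x_0,w_0)$ is a Pell triple with $q'(x_0)>0$.

By \eqref{square} and Lemma \ref{pell}, on $\cP$ we have
\begin{align}\label{difference}
a^{-1}sL\,f(X)=F(X)=\bigl(C(X)-W\bigr)\bigl(C(X)+W\bigr).
\end{align}
It remains to divide the unwanted factor $sL$ equally between the two factors on the right. Write $C(x)=w_0+(x-x_0)C_1(x)$, with $C_1$ quadratic. Then
\begin{align*}
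C(X)-W=L\bigl(sC_1(X)-r\bigr).
\end{align*}
On $\cP$ we also have
\begin{align*}
2w_0+rL=2w_0(1-r^2)+q'(x_0)rs=s\bigl(q'(x_0)r-2w_0\alpha s\bigr),
\end{align*}
and hence
\begin{align*}
C(X)+W=s\bigl(LC_1(X)+q'(x_0)r-2w_0\alpha s\bigr).
\end{align*}
The conic $\cP$ is irreducible and $sL$ does not vanish identically on it, so we may cancel $sL$ in \eqref{difference}. We obtain $f(X)=UV$ on $\cP$, where
\begin{align}\label{factors}
U=r-sC_1(X),\qquad V=a\bigl(2w_0\alpha s-q'(x_0)r-LC_1(X)\bigr).
\end{align}
Since $X$ and $C_1$ are quadratic, $U$ and $V$ have degree at most five. Finally $U(1,0)=1$, and so $V(1,0)=f(x_0)\in\Z$.

\section{Proof of Lemma \ref{quartic}}
For any real $u$ with $f(u)\ne0$, put $h=x-u$ and write
\begin{align*}
\frac{f(x)}{f(u)}=1+b_1h+b_2h^2+b_3h^3+b_4h^4.
\end{align*}
The $b_i$ are rational functions of $u$ over $\Q$, with $b_1=f'(u)/f(u)$ and $b_4\ne0$. For a parameter $\lambda$, define
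\begin{align*}
A_{u,\lambda}(x)&=1+\tfrac12b_1h+\lambda h^2,\\
Q_{u,\lambda}(x)&=\bigl(2\lambda+\tfrac14b_1^2-b_2\bigr)+(b_1\lambda-b_3)h+(\lambda^2-b_4)h^2.
\end{align*}
Expanding the square gives the identity
\begin{align}\label{tangent}
\frac{f(x)}{f(u)}=A_{u,\lambda}(x)^2-(x-u)^2Q_{u,\lambda}(x).
\end{align}
The case $\lambda=0$ is the one used in \cite[Section 2]{GA}.

Take $u=x_0$ to be an integer so large that $f(x_0)\ne0$ and $b_1>0$. For a positive integer $w_0$, put
\begin{align*}
\lambda=\tfrac12(w_0^2+c),\qquad c=b_2-\tfrac14b_1^2,\qquad q=Q_{x_0,\lambda}.
\end{align*}
Then $q(x_0)=w_0^2$. Both $q'(x_0)=b_1\lambda-b_3$ and $\alpha=\lambda^2-b_4$ are positive for large $w_0$.

As a polynomial in $w_0$, the quantity $\alpha$ vanishes where $w_0^2=-c\pm2\sqrt{b_4}$. These two values are distinct, so one is non-zero, and $\alpha$ has a simple root. By Lemma \ref{odd} we can choose a large $w_0$ for which $(q,x_0,w_0)$ is a Pell triple.

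By \eqref{tangent} and Lemma \ref{pell}, we have $f(X)=UV$ on $\cP$ with
\begin{align*}
U&=A_{x_0,\lambda}(X)-(X-x_0)W,\\
V&=f(x_0)\bigl(A_{x_0,\lambda}(X)+(X-x_0)W\bigr).
\end{align*}
These polynomials have degree at most four, and their values at $(1,0)$ are $1$ and $f(x_0)$.

\section{Proof of Lemma \ref{lift}}
We keep the notation $b_i$, $A_{u,\lambda}$ and $Q_{u,\lambda}$ of the previous section. Put $g=f/f(x_0)$, and let $g_4$ be its leading coefficient. If $\Delta<0$, then after replacing $x$ by $-x$ if necessary we may assume that $f$ has no root in $[x_0,\infty)$. In that case $g>0$ on $[x_0,\infty)$ and $g_4>0$.

Let $E=\Q[\delta]/(\delta^2-\Delta)$, with the multiplicative norm
\begin{align*}
N(Y+Z\delta)=Y^2-\Delta Z^2.
\end{align*}
The form $\phi/f(x_0)$ takes the value $1$ at $\mathbf v_0=(y_0,z_0)$, and its discriminant is $\Delta$ times a non-zero square. Completing the square gives a basis $\mathbf v_0,\mathbf v_1$ of $\Q^2$ such that
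\begin{align}\label{basis}
\phi(Y\mathbf v_0+Z\mathbf v_1)=f(x_0)\,N(Y+Z\delta).
\end{align}
Let $\cX$ be the set of $u\in\Q$ for which $g(u)$ is a non-zero norm from $E$. It contains $x_0$. For separable $f$ the next lemma follows from \cite{CSS}, but there is a short direct proof.

\begin{lem}\label{dense}
If $f$ has no root in an interval $I=[x_0,T]$, then the closure of $\cX$ in $\R$ contains $I$.
\end{lem}
\begin{proof}
For $u\in I$ put $q_u=Q_{u,\lambda}/\Delta$, where $\lambda=\frac12(\Delta+b_2-\frac14b_1^2)$. Then $q_u(u)=1$, and the coefficients of $q_u$ are continuous in $u$. By compactness there is $\kappa>0$ such that $q_u(x)>0$ whenever $u\in I$ and $|x-u|\le\kappa$.

Suppose that $u\in\cX\cap I$. Either $q_u$ is the square of a polynomial over $\Q$, or $w^2=q_u(x)$ is a non-singular conic with the rational point $(u,1)$. In both cases the rational $x$ for which $q_u(x)$ is a rational square $w^2$ are dense in $[u-\kappa,u+\kappa]$. For such $x$, identity \eqref{tangent} gives
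\begin{align*}
g(x)=g(u)\,N\bigl(A_{u,\lambda}(x)+(x-u)w\delta\bigr),
\end{align*}
so $x\in\cX$ unless $f(x)=0$. Hence the closure of $\cX$ contains $[u-\kappa,u+\kappa]$. Starting at $x_0$ and moving to the right in steps of length between $\kappa/2$ and $\kappa$, we cover $I$.
\end{proof}

Take $u\in\cX$ with $u>x_0$, to be specified below, and put
\begin{align*}
h_0=x_0-u,\qquad e=A_{u,0}(x_0)=1+\tfrac12b_1h_0,\qquad \nu=\frac1{g(u)}.
\end{align*}
Note that $b_4=g_4\nu$. We exclude the finitely many $u$ with $g_4h_0^4=1$. Since $u\in\cX$, the non-singular conic
\begin{align*}
\cC:\ \rho_1^2-\Delta\rho_2^2=\nu
\end{align*}
has a rational point. To each point $(\rho_1,\rho_2)$ of $\cC$ we attach
\begin{align}\label{choice}
\lambda=\frac{\rho_1-e}{h_0^2},\qquad q=\frac{Q_{u,\lambda}}{\Delta},\qquad w_0=-\frac{\rho_2}{h_0}.
\end{align}
Then $A_{u,\lambda}(x_0)=\rho_1$. At $x=x_0$, identity \eqref{tangent} reads $\nu=\rho_1^2-\Delta h_0^2q(x_0)$, so that $q(x_0)=w_0^2$. The coefficient of $x^2$ in $q$ is
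\begin{align}\label{alpha}
\alpha=\frac{(\rho_1-e)^2-b_4h_0^4}{\Delta h_0^4}.
\end{align}

\begin{lem}\label{real}
We can choose $u$ so that $\cC$ has a real point with $\alpha>0$ and $\rho_2\ne0$.
\end{lem}
\begin{proof}
Suppose that $\Delta>0$. Lemma \ref{dense}, with $T$ slightly larger than $x_0$, gives infinitely many admissible $u$. For any of them $\cC$ is a hyperbola, and a real point with $\rho_1$ large has the required properties.

Suppose that $\Delta<0$. The function $g(x)/(x-x_0)^2$ is positive on $(x_0,\infty)$ and tends to infinity at both ends. It therefore has a minimum at some point $u^*$. There $g'(u^*)/g(u^*)=2/(u^*-x_0)$, which says that $e=0$ when $u=u^*$. By Lemma \ref{dense} we may choose an admissible $u\in\cX$ so close to $u^*$ that $e^2<\nu$. Then $\cC$ has a real point with $\rho_1=e$ and $\rho_2\ne0$. At this point $\alpha=-b_4/\Delta>0$.
\end{proof}

Fix $u$ as in Lemma \ref{real}.

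\begin{lem}\label{simple}
The function $\alpha$ has a simple zero at a complex point of $\cC$.
\end{lem}
\begin{proof}
By \eqref{alpha}, $\alpha$ is a quadratic in $\rho_1$ with the distinct roots $e\pm h_0^2\sqrt{b_4}$. The map $\rho_1\colon\cC\to\mathbb A^1$ is surjective and is ramified only above $\pm\sqrt\nu$. If the two roots were $\sqrt\nu$ and $-\sqrt\nu$, then squaring their difference would give $b_4h_0^4=\nu$, that is, $g_4h_0^4=1$. This was excluded, so the map is unramified above one of the roots.
\end{proof}

Parametrise $\cC$ over $\Q$ by a coordinate $t$, chosen so that the zero in Lemma \ref{simple} occurs at a finite value of $t$. Then $\rho_1$ and $\rho_2$ are rational functions of $t$ with least common denominator $R(t)$, say. The polynomial $H=R^2\alpha\in\Q[t]$ has a simple root. By Lemma \ref{real}, there is an open interval of real $t$ on which $R\ne0$, $\alpha>0$ and $\rho_2\ne0$.

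By Lemma \ref{odd}, for infinitely many primes $p$ this interval contains a rational $t$ with $v_p(\alpha)$ odd. For such $t$, the formulas \eqref{choice} define a Pell triple $(q,x_0,w_0)$.

The element $\rho=\rho_1+\rho_2\delta$ of $E$ has norm $\nu\ne0$, so it is invertible. Define $Y,Z,y,z\in\Q[x,w]$ by
\begin{align*}
Y+Z\delta=\rho^{-1}\bigl(A_{u,\lambda}(x)+(x-u)w\delta\bigr),\qquad (y,z)=Y\mathbf v_0+Z\mathbf v_1.
\end{align*}
On the conic $w^2=q(x)$, identity \eqref{tangent} gives
\begin{align*}
N(Y+Z\delta)=\nu^{-1}\frac{f(x)}{f(u)}=g(x).
\end{align*}
With \eqref{basis}, this proves (1). At $(x,w)=(x_0,-w_0)$ we have $Y+Z\delta=\rho^{-1}\rho=1$, which proves (2). Finally, $Y+Z\delta$ is linear in $w$ with the non-zero coefficient $(x-u)\rho^{-1}\delta$. This proves (3) and completes the proof of Lemma \ref{lift}.

\section{Further Remarks}
Identity \eqref{example} comes from Section \ref{quinticsection} with $x_0=0$. For that polynomial,
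\begin{align*}
xf(x)=(x^3+x^2+1)^2-(3x^2+x+1),
\end{align*}
so $\alpha=3$, $w_0=q'(0)=1$ and $C_1(x)=x^2+x$. Replacing $s$ by $-s$ in \eqref{param} and \eqref{factors} gives \eqref{example}.

The integers $n$ in Theorem \ref{smooth} come from a Pell sequence, so they grow at least exponentially. The constructions in \cite{Sch} and \cite{BFMW} instead factor $f(G(t))$ for a polynomial $G$, a property called polysmoothness in \cite{BFMW}. We make no claim about polysmoothness.

Concerning Question \ref{sextic}, every sextic can be written as $a(C^2-q)$ with $C$ cubic and $\deg q\le2$. If $q$ belongs to a Pell triple with $q'(x_0)>0$, then the factorisation $a(C(X)-W)(C(X)+W)$ gives the exponent $3$. In general we do not know how to place an integer point on a conic of this kind.

The proof of Theorem \ref{forms} uses that $f$ has degree exactly four. For a cubic we have $b_4=0$, and \eqref{alpha} is then never positive when $\phi$ is definite.

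\begin{thebibliography}{99}

\bibitem{BW} A. Balog and T. D. Wooley, \emph{On strings of consecutive integers with no large prime factors}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 266--276.

\bibitem{Beu} F. Beukers, \emph{Integral points on cubic surfaces}, Number theory (Ottawa, 1996), CRM Proc. Lecture Notes \textbf{19}, Amer. Math. Soc., 1999, 25--33.

\bibitem{BFMW} J. W. Bober, D. Fretwell, G. Martin and T. D. Wooley, \emph{Smooth values of polynomials}, J. Aust. Math. Soc. \textbf{108} (2020), 245--261.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. \textbf{373} (1987), 37--107; \textbf{374} (1987), 72--168.

\bibitem{CD} Thanh Nguyen Cung and Son Duong Hong, \emph{On the largest prime divisor of polynomial and related problem}, arXiv:2503.07793.

\bibitem{DMT} C. Dartyge, G. Martin and G. Tenenbaum, \emph{Polynomial values free of large prime factors}, Period. Math. Hungar. \textbf{43} (2001), 111--119.

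\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Quadratic polynomials and quadratic forms}, Acta Math. \textbf{141} (1978), 1--15.

\bibitem{GA} B. Grechuk and J. Agbanwa, \emph{On the polynomial values represented by binary quadratic forms}, arXiv:2607.06627.

\bibitem{HT} B. Hassett and Y. Tschinkel, \emph{Density of integral points on algebraic varieties}, Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 169--197.

\bibitem{Mes} J.-F. Mestre, \emph{Courbes elliptiques de rang $\ge11$ sur $\Q(t)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{313} (1991), 139--142.

\bibitem{Sch} A. Schinzel, \emph{On two theorems of Gelfond and some of their applications}, Acta Arith. \textbf{13} (1967), 177--236.

\end{thebibliography}

\end{document}
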